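\documentclass[letterpaper,reprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\Hl}{H_{\rm lin}}

\begin{document}

\title{Natural Evolution Strategies Cross a Barren Plateau\\ with an Optimal Number of Shots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Natural evolution strategies (NES) were proposed, on numerical evidence, as a way to train parameterized quantum circuits with vanishing gradients. Later work concluded that they must use exponentially many shots on a barren plateau. We show that this conclusion is false in general. Separable NES, with its standard utilities and one shot per walker, responds to the spread of the measured energy, which can be informative when the mean is not. We give $n$-qubit state preparation problems with a barren plateau and exponentially many local minima on which NES reaches infidelity $\epsilon$ from any starting point in $O(n^2/\epsilon)$ shots. We prove that this is optimal among all algorithms that read measured energies, and that small-step gradient descent on the same measurements needs exponentially many iterations. We also prove a global optimality guarantee for batch NES on entangling one-dimensional circuits of any fixed depth. The plateaus we treat are caused by global observables, not by circuit depth.
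\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A variational quantum algorithm prepares a state with a parameterized quantum circuit, measures an energy, and lets a classical optimizer choose the next parameters. For deep circuits~\cite{mcclean}, and for shallow circuits with global observables~\cite{cerezo}, the mean energy and its gradient concentrate exponentially over random parameters. Such barren plateaus often come with many poor local minima~\cite{nemkov}. The usual remedies change the circuit, the cost or the initialization~\cite{larocca}.

Anand, Degroote and Aspuru-Guzik~\cite{anand} proposed changing the optimizer instead. They applied natural evolution strategies (NES)~\cite{wierstra} to randomly initialized circuits and found accuracy comparable to gradient descent with fewer circuit evaluations. Their evidence was numerical, and the gradient amplification they reported comes from a prefactor that multiplies signal and noise alike.

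Subsequent results were negative. Arrasmith \emph{et al.}~\cite{arrasmith} proved that cost differences are exponentially small on a plateau. They concluded that gradient-free methods, explicitly including NES, can at best improve the constants in an exponential scaling. Vanishing search gradients were observed numerically in Ref.~\cite{friedrich}. Aghaei Saem \emph{et al.}~\cite{saem} proved that no post-processing helps if a measurement has polynomially many outcomes and their probabilities all concentrate. A recent finite-shot analysis of simultaneous perturbation methods guarantees stationarity, with a budget that is exponential on a plateau~\cite{qin}.

The closest positive idea is to replace the mean energy by a nonlinear objective, such as the conditional value at risk~\cite{cvar} or a tilted loss~\cite{tilted}. Ma and Li~\cite{ma} showed that nonlinear objectives lie outside the standard plateau argument, and gave numerical evidence of larger resolved gradients. We know of no earlier proof that a general-purpose optimizer, given only measured energies and a random start, reaches the global minimum of a cost with a barren plateau in polynomially many shots.

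In this study we prove this for the separable NES used in Ref.~\cite{anand}, together with a matching lower bound. Table~\ref{tab} summarizes the separation. Our basic example, a layer of rotations measured with a sum of global $Z$ strings, is of the same type as the one used in Ref.~\cite{saem} to illustrate untrainability. The theorems of Refs.~\cite{arrasmith,saem} remain valid: the mean energy concentrates, and so does each Pauli term, but the distribution of the total energy does not. Our task is to show that NES finds this information without being told of it, and follows it to the optimum.

\begin{table}[htbp]
\centering
\begin{tabular}{lll}
\toprule
Optimizer & Data & Cost\\
\midrule
any & $\av{H}$ to within $2^{-n/8}$ & $2^{\Omega(n)}$\\
any & shots of single Pauli terms & $2^{\Omega(n)}$\\
gradient descent & shots of $H$ & $2^{\Omega(n)}$\\
separable NES & shots of $H$ & $O(n^2/\epsilon)$\\
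any & shots of $H$ & $\Omega(n^2/\epsilon)$\\
\bottomrule
\end{tabular}
\caption{Queries or shots needed to reach infidelity $\epsilon$ for the product circuit with the Hamiltonian~\eqref{eq:hlin}. Theorems~\ref{thm:prep}--\ref{thm:gd} give the precise statements.}
\label{tab}
\end{table}

Section~\ref{sec:nes} describes the algorithm and section~\ref{sec:app} the circuits and Hamiltonians. Section~\ref{sec:res} contains the results and their proofs, and section~\ref{sec:con} discusses their scope.

\section{Natural Evolution Strategies}\label{sec:nes}

\subsection{Separable NES with single shots}

Separable NES (sNES) keeps a product Gaussian distribution over the parameters, with center $\mu$ and widths $\sigma_j$. Each iteration draws $k$ samples, called walkers, and gives the walker of rank $r$ the utility~\cite{wierstra,anand}
\begin{equation}\label{eq:u}
u_r=\frac{\max(0,\ln(\frac k2+1)-\ln r)}{\sum_{l=1}^k\max(0,\ln(\frac k2+1)-\ln l)}-\frac1k .
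\end{equation}
We fix any $k\ge3$, for instance $k=16$ as in Ref.~\cite{anand}. We use only that this sequence is convex and not affine:
\begin{equation}\label{eq:convex}
\begin{gathered}
u_r-u_{r+1}\ \text{is nonincreasing in } r,\\
u_1-u_2>u_{k-1}-u_k .
\end{gathered}
\end{equation}
Convexity holds because a maximum of convex functions is convex. Before normalization the first difference is $\ln2$ and the last is at most $\ln(5/4)$.

\begin{algorithm}[H]
\caption{Single-shot sNES}\label{alg}
\For{each iteration}{
\For{$i=1,\dots,k$}{
draw $s_i\sim N(0,I)$\\
run the circuit once at $\mu+\sigma s_i$ and record the measured energy}
rank by increasing energy, breaking ties at random, and call the ranks $R_i$\\
$G=\sum_i u_{R_i}s_i$\\
$\mu\leftarrow\mu+\eta\,\sigma G$\\
$\sigma\leftarrow\sigma\exp[\frac{\eta_\sigma}{2}\sum_iu_{R_i}(s_i^2-1)]$, clipped to $[\sigma_-,\sigma_+]$}
\end{algorithm}

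Vector products in Algorithm~\ref{alg} are componentwise. The constants $0<\sigma_-\le\sigma_+$ and the rate $\eta_\sigma\ge0$ are arbitrary. Compared with Ref.~\cite{anand}, we use one shot per walker, bounded widths, and a smaller learning rate $\eta$, specified below.

\subsection{The mean step for quantum circuits}

We consider circuits $U(\theta)$ acting on $\ket{0\cdots0}$ and made of fixed gates and single-qubit Pauli rotations $e^{-i\theta_jP_j/2}$, each with its own parameter. The Hamiltonians will be diagonal, so a shot is a bit string $x$. The optimizer sees only its energy.

Let $P_\mu(x)$ be the law of a walker's outcome, averaged over $s$, and let $\E_\mu$ denote the corresponding expectation. Let $w_\mu(x)$ be the expected utility of outcome $x$ against $k-1$ independent rivals drawn from $P_\mu$. Gaussian integration by parts gives
\begin{equation}\label{eq:mean}
\E G_j=k\sigma_j\sum_xw_\mu(x)\,\partial_jP_\mu(x).
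\end{equation}
This is the quantile form of the search gradient~\cite{igo}. The parameter-shift rule~\cite{mitarai} is preserved by the average over $s$, so
\begin{equation}\label{eq:shift}
\partial_jP_\mu=\tfrac12\big(P_{\mu+\pi e_j/2}-P_{\mu-\pi e_j/2}\big).
\end{equation}

\section{Application to Quantum Circuits}\label{sec:app}

The number $n$ of qubits is even, and every circuit ends with a trainable $R_Y$ on each qubit. A circuit has \emph{depth $L$} if it consists of $L$ layers of non-overlapping single-qubit and nearest-neighbor gates on a line. Both ans\"atze of Ref.~\cite{anand} have this form once a final rotation layer is appended. The simplest case is the \emph{product circuit}
\begin{equation}
U(\theta)=\bigotimes_jR_Y(\theta_j-a_j),
\end{equation}
where the angles $a_j$ are unknown to the optimizer.

Let $C$ count the zeros in the outcome. Let $A$ be the first half of the qubits, $B$ the second half, and $Z_A=\prod_{j\in A}Z_j$. We study the Hamiltonians
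\begin{equation}
H_g=-Z_A\,g(C),\qquad 0<g(0)<\dots<g(n)=1 .
\end{equation}
Each has the unique ground state $\ket{0\cdots0}$, with energy $-1$. Since $g$ does not affect the ranks, Algorithm~\ref{alg} behaves identically on all of them.

Two members are of particular interest. The choice $g(c)=(c+1)/(n+1)$ gives
\begin{equation}\label{eq:hlin}
\Hl=-\frac{(n+2)Z_A+\sum_{j=1}^nZ_AZ_j}{2n+2},
\end{equation}
a sum of $n+1$ global Pauli strings with gap $1/(n+1)$. The choice $g(c)=\zeta^{n-c}$, with $0<\zeta\le1/2$, gives an operator $H_\zeta$ at distance $\zeta$ from $-\ket{0\cdots0}\bra{0\cdots0}$. The state preparation projector of Ref.~\cite{anand} is thus a limit of the family. Both members have barren plateaus.

\begin{proposition}\label{prop:bp}
Let $\theta$ be uniformly random. Let $f$ be $\av{\Hl}$, any of its partial derivatives, or the expectation of any of its Pauli strings.

(a) If the qubits in $A$ carry the product circuit, then $\E f^2\le2^{1-n/2}$.

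(b) If the circuit ends with a trainable $R_X$ followed by a trainable $R_Y$ on each qubit, then $\E f^2\le(3/4)^{(n-2)/4}$.

(c) For every circuit and every integer $p\ge1$, $\E|\av{H_\zeta^p}|\le(3/4)^n$.
\end{proposition}

\begin{proof}
The coefficients in Eq.~\eqref{eq:hlin} have absolute sum one. By the triangle inequality and the parameter-shift rule, it suffices to treat one string. Each string contains at least $n/2-1$ qubits of $A$. In (a), each of them contributes an independent cosine of mean square $1/2$.

In (b), the last two gates turn $Z$ into a combination of $X,Y,Z$ with orthogonal coefficients of mean squares $\frac12,\frac14,\frac14$. For a string of weight $m$ and any state entering these gates, we get $\E f^2=\sum_P\alpha_P\av P^2$, where $P\in\{X,Y,Z\}^m$ and $\sum_P\alpha_P^2=(3/8)^m$. Purity gives $\sum_P\av P^4\le\sum_P\av P^2\le2^m$. By Cauchy--Schwarz, $\E f^2\le(3/4)^{m/2}$.

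In (c), averaging over the last layer makes $x$ uniform, and $|\av{H_\zeta^p}|\le\av{\zeta^{n-C}}$. The average of the right side is $((1+\zeta)/2)^n$.
\end{proof}

For the product circuit, $\av{\Hl}$ also has at least $2^{n/2-1}$ strict local minima. Take any basis state with all zeros on $B$ and even parity on $A$. Every single bit flip raises its energy, and $\av{\Hl}$ is affine in each $\cos(\theta_j-a_j)$, so this state is a strict local minimum.

\section{Analytical Results}\label{sec:res}

Unless stated otherwise, implicit constants depend only on $k$, $\sigma_\pm$ and $L$, and $n$ is larger than a constant depending on the same quantities.

\subsection{Search direction for NES}

We first show that the perturbations of the walkers turn $Z_A$ into a fair sign and make the distribution of $C$ smooth. We then show that convex utilities see through a fair sign. These two steps hold at any depth. Write $q$ and $\Phi$ for the probability mass function and the cumulative distribution function of $C$ under $P_\mu$, and put $\nu=(1-e^{-\sigma_-^2})/4$.

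\begin{lemma}\label{lem:smooth}
Under $P_\mu$, replacing $Z_A$ by an independent fair sign changes the law of $(Z_A,C)$ by $O(ne^{-\nu n})$ in total variation. Let $N$ count the zeros outside a set $J$ of $O(1)$ qubits, and let $q_N$ be its mass function. Then, uniformly in $c$,
\begin{gather*}
q(c)=O(n^{-1/2}),\qquad q(c+1)-q(c)=O(n^{-1}),\\
q(c)-q_N(c)=O(n^{-1}),\qquad\|q-q_N\|_1=O(n^{-1/2}).
\end{gather*}
The same holds after conditioning on $O(1)$ components of $s$.
\end{lemma}

\begin{proof}
A Pauli rotation with Gaussian angle noise equals the noiseless rotation followed by the Pauli $P_j$ with probability $\delta_j=(1-e^{-\sigma_j^2/2})/2$~\cite{ito}. The last layer therefore flips the measured bits independently, with $\delta_j(1-\delta_j)\ge\nu$. Condition on the string before these flips. The bits are then independent, and each is zero with a probability $p$ satisfying $p(1-p)\ge\nu$. For such $p$,
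\begin{align*}
|pe^{it}+(1-p)|&\le e^{-2\nu\sin^2(t/2)},\\
|pe^{it}-(1-p)|&\le e^{-2\nu\cos^2(t/2)}.
\end{align*}
Using the second bound on $A$ and the first on $B$ gives $|\E Z_Ae^{itC}|\le e^{-\nu n}$. By Fourier inversion, $|\E Z_A\mathbf 1_{C=c}|\le e^{-\nu n}$. Summing over $c$ proves the first claim.

Now condition also on the bits in $J$. The characteristic function of $N$ is $O(e^{-2\nu n\sin^2(t/2)})$. By Fourier inversion, the conditional masses are $O(n^{-1/2})$. Their first differences carry an extra factor $|e^{it}-1|\le|t|$ and are $O(n^{-1})$. A sum of independent bits is unimodal, so a unit shift changes its law by $O(n^{-1/2})$ in $\ell_1$. Under the conditioning, $C-N$ is a bounded constant. The four bounds follow by averaging.

Fixing $O(1)$ components of $s$ removes at most $O(1)$ of the flips, which changes only the constants.
\end{proof}

That rank-order rewards favor variance is familiar from the theory of tournaments~\cite{hvide}. We need an exact form of this effect. Let $K_m$ be binomial with $m$ trials and success probability $\frac12$, and define
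\begin{equation}
v(l)=\tfrac12(u_{1+l}+u_{k-l}),\qquad\bar u_r=\E\,v(K_{r-1}).
\end{equation}
Let $W_\mu(c)$ be the expected utility of a walker with count $c$ against $k-1$ rivals from $P_\mu$, when walkers are ranked by decreasing $C$ and given the utilities $\bar u$.

\begin{lemma}\label{lem:sign}
We have $\bar u_1>\bar u_2\ge\dots\ge\bar u_k$. For all $\mu$ and $\mu'$,
\begin{equation}\label{eq:unmask}
\sum_xw_\mu(x)P_{\mu'}(x)=\E_{\mu'}W_\mu(C)+O(ne^{-\nu n}).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:smooth}, we may give all $k$ walkers independent fair signs, at the cost of the stated error. Order the walkers by decreasing $C$, with ties in random order, and consider the $r$th.

If its energy is negative, it is beaten exactly by those of its $r-1$ predecessors that have negative energy. Its rank is then $1+K_{r-1}$. If its energy is positive, it beats exactly those predecessors that have positive energy. Its rank is then $k-K_{r-1}$. Its mean utility is therefore $\bar u_r$, which proves Eq.~\eqref{eq:unmask}.

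Put $d(l)=v(l)-v(l+1)$, so that $\bar u_r-\bar u_{r+1}=\frac12\E\,d(K_{r-1})$. By Eq.~\eqref{eq:convex}, $d$ is nonincreasing and $d(0)>0$. Also $d(k-2-l)=-d(l)$. Hence $\E\,d(K_{r-1})\ge\E\,d(K_{k-2})=0$ for $r\le k-1$, with strict inequality for $r=1$.
\end{proof}

By Eqs.~\eqref{eq:mean}, \eqref{eq:shift} and~\eqref{eq:unmask}, the mean step of NES on the global observable $H_g$ is exponentially close to that of an NES on the local observable $C$. The nonlinear fitness shaping is essential. For affine utilities $\bar u$ is constant, and the mean step is exponentially small everywhere.

For shallow circuits we can compute the step. Let $\bar C(\mu)=\E_\mu C$.

\begin{theorem}\label{thm:drift}
For every circuit of depth $L$ there is a positive function $\kappa(\mu)=\Theta(n^{-1/2})$ such that, at every $\mu$,
\begin{align}
\E G_j&=k\sigma_j\,\kappa(\mu)\,\partial_j\bar C(\mu)+O(n^{-1}),\label{eq:drift}\\
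\E G_iG_j&=\|u\|_2^2\,\delta_{ij}+O(n^{-1/2}).\label{eq:cov}
\end{align}
Changing one component of $\mu$ changes $\kappa$ by $O(n^{-1})$.
\end{theorem}

\begin{proof}
Define the polynomial $\psi(p)=\E\,\bar u_{1+{\rm Bin}(k-1,1-p)}$. It is the mean utility of a walker that beats each rival with probability $p$. By Lemma~\ref{lem:sign},
\[
\psi'(p)\ge(k-1)(\bar u_1-\bar u_2)\,p^{k-2}\qquad(0\le p\le1).
\]
Breaking ties with independent uniform labels $\xi$ gives
\[
W_\mu(c)=\int_0^1\psi\big(\Phi(c-1)+\xi q(c)\big)\,d\xi .
\]
Put $\omega(c)=\psi'(\Phi(c))q(c)$. Lemma~\ref{lem:smooth} and the mean value theorem yield
\begin{equation}\label{eq:lin}
\begin{aligned}
W_\mu(c+1)-W_\mu(c)&=\omega(c)+O(n^{-1}),\\
\omega(c+1)-\omega(c)&=O(n^{-1}).
\end{aligned}
\end{equation}

Set $\kappa=\E_\mu\omega(C)=\sum_c\psi'(\Phi(c))q(c)^2$, which is $O(n^{-1/2})$. Bits more than $2L$ apart are independent, so $C$ has variance $O(n)$. Consider the values $c$ that lie within two standard deviations of the mean and satisfy $\Phi(c)\ge\frac12$. There are $O(\sqrt n)$ of them, and by Chebyshev's inequality they carry probability at least $\frac14$. Cauchy--Schwarz gives $\kappa=\Omega(n^{-1/2})$.

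Fix a parameter $j$. Let $C_1$ count the zeros within distance $L$ of its gate, and $N$ the zeros at distance more than $3L$. By the light-cone structure, $C_1$ and $N$ are independent, and the laws of $C-C_1$ and $N$ do not depend on $\mu_j$. Equation~\eqref{eq:lin} gives
\[
W_\mu(C)=W_\mu(C-C_1)+\omega(N)\,C_1+O(n^{-1})
\]
and $\E_\mu\omega(N)=\kappa+O(n^{-1})$. If $\mu'$ and $\mu''$ differ from $\mu$ only in component $j$, Lemma~\ref{lem:sign} therefore implies
\begin{multline}\label{eq:diff}
\sum_xw_\mu(x)\big[P_{\mu'}(x)-P_{\mu''}(x)\big]\\
=\kappa\big[\bar C(\mu')-\bar C(\mu'')\big]+O(n^{-1}).
\end{multline}
With Eqs.~\eqref{eq:mean} and~\eqref{eq:shift}, this proves Eq.~\eqref{eq:drift}.

Changing $\mu_j$ leaves $q_N$ fixed. By Lemma~\ref{lem:smooth}, it changes $q$ by $O(n^{-1})$ pointwise and by $O(n^{-1/2})$ in $\ell_1$. It thus changes $\omega$ and $\kappa$ by $O(n^{-1})$.

Finally, condition on components $i$ and $j$ of all $k$ perturbations. By Lemma~\ref{lem:smooth}, each walker's pair $(Z_A,C)$ is within $O(n^{-1/2})$ in total variation of a fair sign paired with the count outside the two light cones. That law does not depend on the conditioning. The ranking is therefore within $O(n^{-1/2})$ of a uniform permutation, whatever the conditioned values. An independent uniform ranking gives exactly $\|u\|_2^2\delta_{ij}$. Since $|G_iG_j|$ is bounded by an integrable function of the conditioned Gaussians, Eq.~\eqref{eq:cov} follows.
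\end{proof}

Wherever $\partial_j\bar C$ is of order one, $k$ shots thus give a signal-to-noise ratio of order $n^{-1/2}$ in component $j$. For the product circuit, the variance of the \emph{mean} $\E G_j$ over random initializations is $\Theta(1/n)$. The variance of the exact gradient of $\av{\Hl}$ is at most $2^{1-n/2}$.

\subsection{State preparation}

For the product circuit, write $\phi_j=\mu_j-a_j$. The fidelity with the ground state at the center of the search distribution is $F=\prod_j\cos^2(\phi_j/2)$.

\begin{theorem}\label{thm:prep}
There are constants $\eta_0,\tau_0>0$ with the following property. Run Algorithm~\ref{alg} on the product circuit in stages $m=0,1,\dots$, where stage $m$ has $\lceil\tau_0n2^m\rceil$ iterations and learning rate $\eta=\eta_02^{-m}/\sqrt n$. For every $g$, $a$, starting point and $\epsilon\in(0,1)$, a stage completed within $O(n^2/\epsilon)$ shots ends with
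\[
\E[1-F]\le\epsilon,\qquad\E\av{H_g}\le-1+2\epsilon .
\]
\end{theorem}

\begin{proof}
Fix a coordinate $j$, write $\phi=\phi_j$, and let $\Delta=\eta\sigma_jG_j$ be its increment. Moments of $\Delta$ are conditional on the past.

The law $P_\mu$ is affine in $\cos\phi$, so $\partial_jP_\mu=-\frac12\sin\phi\,(P_{\phi=0}-P_{\phi=\pi})$. Equations~\eqref{eq:mean} and~\eqref{eq:diff} give
\[
\E G_j=-\tfrac12k\sigma_j\big[\kappa e^{-\sigma_j^2/2}+O(n^{-1})\big]\sin\phi .
\]
With Eq.~\eqref{eq:cov}, this provides constants $c_1,c_2,c_3>0$ such that
\begin{gather*}
\E\Delta=-\gamma'\sin\phi,\qquad\gamma'\ge\gamma:=c_1\eta/\sqrt n,\\
c_2\eta^2\le D:=\E\Delta^2\le c_3\eta^2 .
\end{gather*}
Also $\E|\Delta|^p=O(\eta^p)$ for each fixed $p$. Set $\eta_0=c_1/(2c_3)$, $\rho=c_2/(2c_3)\le\frac12$ and $\lambda=2^{-m}$. Then
\[
\gamma\lambda=2c_3\eta^2,\quad\gamma=\Theta(\lambda/n),\quad\rho\gamma\lambda\le D\le\tfrac12\gamma\lambda .
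\]

We use a potential that also decreases at the unstable point $\phi=\pi$, where only the noise acts:
\[
V_\lambda=\frac{1-\cos\phi}{h},\qquad h=1+\lambda+\cos\phi .
\]
Let $Q=1+V_\lambda=(2+\lambda)/h$. Then
\[
Q'=Q\,\frac{\sin\phi}{h},\qquad Q''=Q\Big(\frac{\cos\phi}{h}+\frac{2\sin^2\phi}{h^2}\Big).
\]
Since $\sin^2\phi\le2h$, we have $Q'''=O(h^{-5/2})$, and $\sqrt h$ is 1-Lipschitz. As $h\ge\lambda$, the latter implies
\[
h(\phi+t)^{-1/2}\le h(\phi)^{-1/2}\big(1+|t|/\sqrt\lambda\big).
\]
Because $\eta=O(\sqrt\lambda)$, the expected third-order Taylor remainder is $O(\eta^3h^{-5/2})$. Using $D/h\le\gamma/2$, we obtain
\begin{multline}\label{eq:taylor}
\E V_\lambda(\phi+\Delta)-V_\lambda(\phi)\\
\le-\frac{Q}{2h}\big(\gamma\sin^2\phi-D\cos\phi\big)+O(\eta^3h^{-5/2}).
\end{multline}

Suppose first that $\cos\phi=-y\le0$. Since $\rho(1+\lambda)\le1$, the bracket is at least
\[
\gamma(1-y+\rho\lambda y)\ge\rho\gamma\big[(1+\lambda)(1-y)+\lambda y\big]=\rho\gamma h .
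\]
The remainder is $O(\gamma^{3/2})Q$, and $\gamma=O(1/n)$. For large $n$, the right side of Eq.~\eqref{eq:taylor} is at most $-\rho\gamma Q/4$.

Suppose next that $\cos\phi>0$. Then $h\ge1$, $1\le Q\le2$ and $\sin^2\phi\ge1-\cos\phi$. The right side is at most $-\gamma V_\lambda/2+D+O(\eta^3)$, and $D+O(\eta^3)\le\gamma\lambda$ for large $n$. In both cases,
\begin{equation}
\E V_\lambda(\phi+\Delta)\le(1-\rho\gamma/4)\,V_\lambda(\phi)+\gamma\lambda .
\end{equation}

Choose $\tau_0$ so that the contraction factor over a stage is at most $\frac18$. A stage then maps $\E V_\lambda$ to at most $\frac18\E V_\lambda+4\lambda/\rho$. We have $V_1\le2$ and $V_{\lambda/2}\le2V_\lambda$. By induction, every stage ends with $\E V_\lambda\le8\lambda/\rho$. Hence
\[
\E[1-F]\le\sum_j\E\,\frac{1-\cos\phi_j}{2}\le\frac{12n\lambda}{\rho}.
\]
Stop at the first stage with $\lambda\le\rho\epsilon/(12n)$. The stage lengths sum to $O(n^2/\epsilon)$, and each iteration uses $k$ shots. Finally, $\av{H_g}\le-F+(1-F)$.
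\end{proof}

The theorem holds for arbitrary fixed widths. By Lemma~\ref{lem:smooth}, the mean energy of the walkers stays exponentially close to zero throughout the run, even as the center converges to the ground state.

The rate cannot be improved. The proof follows the Fisher-trace approach of Ref.~\cite{barnes}, with a bound specific to counts.

\begin{theorem}\label{thm:lower}
Consider any algorithm that runs the product circuit $T$ times at adaptively chosen parameters and sees only the measured values of $H_g$. If its output satisfies $\E[1-F]\le\epsilon\le1/400$ for every $a$, then $T\ge n^2/(160\epsilon)$.
\end{theorem}

\begin{proof}
We may reveal the counts of zeros in $A$ and in $B$, since they determine the energy. Let $S=\sum_jb_j$ be one of these counts. The bits $b_j$ are independent with means $p_j=\cos^2((\theta_j-a_j)/2)$, which lie in $(0,1)$ for almost every $a$. Let $r$ and $r_j$ be the mass functions of $S$ and $S-b_j$, and put $m_j(c)=\Pr(b_j=1\mid S=c)$.

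Since $(\partial p_j/\partial a_j)^2=p_j(1-p_j)$, the Fisher information in $S$ about $a_j$ is
\begin{align*}
I_j&=\frac{{\rm Var}\,m_j(S)}{p_j(1-p_j)}=\frac{{\rm Cov}(m_j(S),b_j)}{p_j(1-p_j)}\\
&=\sum_cr_j(c)\big[m_j(c+1)-m_j(c)\big].
\end{align*}
The odds $m_j(c)/(1-m_j(c))$ are proportional to $r_j(c-1)/r_j(c)$. They are nondecreasing because $r_j$ is log-concave, a case of Efron's monotonicity theorem~\cite{efron}. Moreover, $r_j(c)\le r(c)+r(c+1)$ and $\sum_jm_j(c)=c$. Therefore
\[
\sum_jI_j\le\sum_c\big[r(c)+r(c+1)\big]\le2 .
\]
By the chain rule, the Fisher matrix of the whole record has trace at most $4T$.

Draw the $a_j$ independently with density $\sqrt n\cos^2(\pi\sqrt n\,a_j/2)$ on $|a_j|\le n^{-1/2}$. This density has Fisher information $\pi^2n$. The van Trees inequality~\cite{gill} bounds the mean squared error of any estimator of $a_j$ from below by the reciprocal of the sum of the prior information and the mean information in the data. Summing over $j$ and using Cauchy--Schwarz,
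\[
\E\|\hat a-a\|^2\ge\frac{n^2}{4T+\pi^2n^2}.
\]

Let $\phi_j\in[-\pi,\pi]$ be the angular error of the output. Let $\hat a_j$ be the point of the prior interval nearest on the circle to the output angle. Then $\|\hat a-a\|^2\le4\min(\|\phi\|^2,1)$, while
\[
1-F\ge1-e^{-\|\phi\|^2/4}\ge\tfrac15\min(\|\phi\|^2,1).
\]
Thus $4T+\pi^2n^2\ge n^2/(20\epsilon)$. The claim follows because $\pi^2\le1/(40\epsilon)$.
\end{proof}

\subsection{Comparison with gradient descent}

We now show that the same problem defeats the usual methods. Parts (a) and (b) below are standard arguments in the spirit of Refs.~\cite{saem,arrasmith,anschuetz}. Part (c) needs its own proof, because gradient descent here receives the same informative shots as NES.

\begin{theorem}\label{thm:gd}
Take the product circuit with uniformly random $a$. Each of the following outputs parameters with $\av{\Hl}\le-\frac12$ with probability at most $Te^{-\Omega(n)}$.

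(a) Any algorithm using $T$ shots, each of which measures one Pauli string of $\Hl$.

(b) Any algorithm using $T$ values of $\av{\Hl}$, each with a worst-case additive error of at most $2^{-n/8}$.

(c) $T$ iterations of parameter-shift gradient descent with learning rates at most $1/40$, using any number $M$ of fresh shots of $\Hl$ per shifted circuit.
\end{theorem}

\begin{proof}
For (a) and (b), compare with a run in which every answer is a fair sign or zero, respectively. The queries and output of that run are independent of $a$. By Proposition~\ref{prop:bp}(a), it succeeds with probability $O(2^{-n/2})$. The same proposition lets us couple the runs so that they first differ at any given query with probability $O(2^{-n/4})$. In (b), the oracle answers zero whenever its tolerance allows. A union bound finishes both cases.

For (c), put $\phi_j=\theta_j-a_j$, $\ell=n/2$ and $\Lambda=\sum_{j\in A}\sin^2\phi_j$. While $\Lambda\ge\ell/50$, the mean energy at the current point and at all shifted points is $O(\alpha)$, where $\alpha=e^{-\ell/100}$. It suffices to show that $\Lambda$ is unlikely to fall below this level.

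Given such a point, the increments $\Delta_j$ are independent. They satisfy $|\Delta_j|\le\eta$, $\E\Delta_j=O(\alpha)$ and $\E\Delta_j^2=D_j+O(\alpha)$, where
\[
D_j=\frac{\eta^2}{4M}\,\E\big[g(N_j)^2+g(N_j+1)^2\big]
\]
and $N_j$ counts the zeros on the qubits other than $j$. Any two $N_j$ differ by at most one, which changes the bracket by a factor of at most $13/5$. Hence all $D_j$ lie in $[D,3D]$ for some $D\ge0$.

Let $X_j$ be the change in $\sin^2\phi_j$. Then $|X_j|\le|\Delta_j|$ and
\[
X_j\ge\Delta_j\sin2\phi_j+\Delta_j^2\big(\cos2\phi_j-\tfrac23\eta\big).
\]
Using $e^{-y}\le1-y+y^2$ for $|y|\le1$,
\[
\ln\E e^{-X_j/8}\le-\tfrac18D_j\big(\tfrac34-2\sin^2\phi_j\big)+O(\alpha).
\]
Now $\sum_{j\in A}D_j(\frac34-2\sin^2\phi_j)\ge D(\frac34\ell-6\Lambda)$, which is nonnegative for $\Lambda\le\ell/8$. In the band $\ell/50\le\Lambda\le\ell/8$, the process $e^{-\Lambda/8}$ is therefore a supermartingale up to a factor $e^{O(n\alpha)}$ per step.

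We finish with the usual exponential drift argument~\cite{hajek}. We may assume $T\le\alpha^{-1/2}$, since otherwise the claim is trivial. The accumulated factor is then bounded. By Hoeffding's inequality, $\Lambda$ starts above $\ell/8$ except with probability $e^{-\Omega(n)}$. One step changes $\Lambda$ by at most $\ell/40$, so each entry into the band from above has $\Lambda\ge\ell/10$. By optional stopping, such a visit ends below $\ell/50$ with probability $O(e^{-\ell/100})$. There are at most $T$ visits.
\end{proof}

For the exact projector, a query independent of $a$ returns a nonzero energy with probability $2^{-n}$. The argument for (a) then shows that every algorithm reading only energies needs $\Omega(2^n)$ shots. Yet Theorem~\ref{thm:prep} applies to $H_\zeta$ for arbitrarily small $\zeta>0$. The energy of $H_\zeta$ is computed from the same bit string as the projector, and it only changes how ties among failed shots are broken.

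\subsection{Batch optimization}

For entangling circuits, even a local cost can have many poor local minima~\cite{anschuetz}. The batch optimization proposed in Ref.~\cite{anand} overcomes them at the level of energy density.

Cut the line into intervals of $b$ qubits, the last possibly shorter, and let the parameters in each interval form a batch. A \emph{sweep} runs Algorithm~\ref{alg} once for each batch in turn. The walkers perturb all parameters with a fixed width $\sigma$, but only the current batch is updated. The proof below combines Theorem~\ref{thm:drift} with optimization by diffusion~\cite{geman} and the block decomposition used in classical approximation schemes~\cite{bansal}.

\begin{theorem}\label{thm:batch}
Fix $L$ and $\epsilon\in(0,1)$. There are constants $\sigma,b,\eta_1,\tau$ such that the following holds for all sufficiently large $n$, every circuit of depth $L$, every $g$ and every starting point. All constants here may depend on $\epsilon$.

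(a) One sweep with $\eta=\eta_1/\sqrt n$ and $\tau n$ iterations per batch uses $O(n^2)$ shots. It ends with both $\E\av C_\mu$ and $\E\bar C(\mu)$ at least $\max_\theta\av C_\theta-\epsilon n$.

(b) Suppose $A$ carries the product circuit and $B$ carries any circuit of depth $L$. Follow the sweep by the schedule of Theorem~\ref{thm:prep}, updating only the parameters in $A$. After $O(n^2)$ shots in total,
\[
\E\av{\Hl}_\mu\le\min_\theta\av{\Hl}_\theta+3\epsilon .
\]
\end{theorem}

\begin{proof}
Consider one batch, conditional on the past. It has at most $bL$ parameters $\vartheta$. Let $f(\vartheta)$ be $\bar C$ as a function of them. It is a trigonometric polynomial of degree at most one in each variable, with oscillation at most $b+2L$. Its derivatives are therefore bounded independently of $n$ and of the circuit.

Let $\kappa_0$ be the value of $\kappa$ when the batch begins. By Theorem~\ref{thm:drift}, $\kappa=\kappa_0+O(n^{-1})$ throughout the batch. For any smooth periodic $\chi$, Eqs.~\eqref{eq:drift} and~\eqref{eq:cov} give
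\begin{equation}\label{eq:gen}
\E\chi(\vartheta+\Delta)-\chi(\vartheta)=n^{-1}\mathcal L\chi(\vartheta)+O(n^{-3/2}).
\end{equation}
Here $\Delta$ is the increment of the batch, the error is controlled by the first three derivatives of $\chi$, and
\[
\mathcal L=\frac{\eta_1^2\sigma^2\|u\|_2^2}{2}\big(\nabla^2+\beta\nabla f\cdot\nabla\big),\quad\beta=\frac{2k\sqrt n\,\kappa_0}{\eta_1\|u\|_2^2}.
\]
Thus $\beta=\Theta(1/\eta_1)$, and the diffusion generated by $\mathcal L$ has invariant density proportional to $e^{\beta f}$.

Since $f$ is Lipschitz, the set $\{f\ge\max f-\frac12\}$ occupies at least a constant fraction $v_0$ of the torus. The invariant probability of $\{f<\max f-1\}$ is then at most $e^{-\beta/2}/v_0$. For small enough $\eta_1$, the invariant mean of $f$ is at least $\max f-2$.

With $\eta_1$ fixed, this is a Brownian motion with bounded drift on a torus of bounded dimension. Its transition density at time one is bounded below uniformly. By Doeblin's condition it converges geometrically, so there is a constant integer $\tau$ with $e^{\tau\mathcal L}f\ge\max f-3$ everywhere.

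The drift has bounded derivatives of all orders. Hence $\chi_t=e^{t\mathcal L}f$ has bounded derivatives of orders one to four for $t\le\tau$, and $\chi_{t+1/n}=\chi_t+n^{-1}\mathcal L\chi_t+O(n^{-2})$. Let $\vartheta_i$ be the $i$th iterate. By Eq.~\eqref{eq:gen}, $\E\chi_{\tau-i/n}(\vartheta_i)$ changes by $O(n^{-3/2})$ per iteration. Summing over $\tau n$ iterations, the batch ends with
\[
\E f\ge\max f-3-O(n^{-1/2})\ge\max f-4 .
\]

We now combine the batches. For an interval $I$, let $f_I$ be the contribution to $\bar C$ of the qubits at distance more than $L$ from the complement of $I$. It depends only on the batch $I$. As a function of that batch, $\bar C-f_I$ has oscillation at most $4L$. The batch therefore ends with $\E f_I\ge\max f_I-4-4L$, and later batches do not change $f_I$. Since $0\le\bar C-\sum_If_I\le2L\lceil n/b\rceil$, the sweep ends with
\[
\E\bar C\ge\max\bar C-(4+6L)\lceil n/b\rceil .
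\]
Each bit depends on at most $L(2L+1)$ rotations, each of which suffers a Pauli error with probability at most $\sigma^2/4$. So $|\bar C-\av C|\le L^2\sigma^2n$ everywhere. Choose $\sigma$ and $b$ so that $2L^2\sigma^2+(4+6L)/b\le\epsilon/2$, and then $\eta_1$ and $\tau$ as above. This proves (a).

For (b), note that the analysis of coordinate $j$ in Theorem~\ref{thm:prep} used only Eqs.~\eqref{eq:cov} and~\eqref{eq:diff}, the bounds on $\kappa$, and the fact that qubit $j$ carries a lone rotation. The fidelity $F_A$ of $A$ with the all-zero state therefore reaches $\E[1-F_A]\ge0$ with $\E[1-F_A]\le\epsilon$. Let $C_B$ count the zeros in $B$. The two halves are independent, so
\[
\av{\Hl}\le-\frac{n/2+\av{C_B}+1}{n+1}+2(1-F_A).
\]
By (a), $n/2+\E\av{C_B}\ge\max\av C-\epsilon n$. The claim follows from
\begin{equation}\label{eq:floor}
\min_\theta\av{\Hl}_\theta\ge-\frac{\max_\theta\av C_\theta+1}{n+1},
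\end{equation}
which holds for every circuit because $\Hl\ge-(C+1)/(n+1)$.
\end{proof}

Part (a) covers both ans\"atze of Ref.~\cite{anand} at any fixed number of layers, with final $R_X$ and $R_Y$ layers appended. These circuits have a barren plateau by Proposition~\ref{prop:bp}(b). For them the guarantee concerns sampled energies rather than $\av{\Hl}$. By Lemma~\ref{lem:smooth}, a walker drawn after the sweep has negative energy with probability $\frac12+o(1)$. By (a) and Eq.~\eqref{eq:floor}, its expected energy in that event is at most $\min_\theta\av{\Hl}_\theta+\epsilon+o(1)$.

\section{Conclusion and Outlook}\label{sec:con}

We have proved that the choice of optimizer alone can reduce the cost of a barren plateau problem from exponential to polynomial. On the state preparation problem, sNES needs $\Theta(n^2/\epsilon)$ shots, and no algorithm reading the same energies does better by more than a constant factor. With batches, it has a global guarantee for one-dimensional circuits of every fixed depth. The mechanism is the convexity of the utilities, which turns the spread of the measured energy into a search direction. It follows that concentration of the cost, of its gradient, and even of every Pauli term does not certify that a problem is untrainable.

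The scope of these results is limited in three ways. The Hamiltonians are constructed to exhibit the effect, and a user who knew their structure could optimize $C$ directly. The circuits in our convergence theorems are classically simulable, so we claim no quantum advantage, and we have not estimated the constants in Theorem~\ref{thm:batch}, which may be very large. Finally, our convergence results do not cover deep random circuits, where the energy distribution itself can concentrate and the obstruction of Ref.~\cite{saem} applies.

It remains open which Hamiltonians of physical interest have a flat mean but an informative energy distribution. Lemmas~\ref{lem:smooth} and~\ref{lem:sign} hold at any depth, so structured deep circuits are a natural next case.

\end{document}
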